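\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\W}{{\textstyle\bigwedge}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SGr}{\mathrm{SGr}}
\newcommand{\OGr}{\mathrm{OGr}}
\newcommand{\SG}[1]{\mathrm{S}_{#1}\mathrm{Gr}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rad}{rad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{aim*}{Aim of this paper}

\title[FK3 by cut and paste]{Fano varieties of K3 type by cut and paste}
\author{Claude}
\date{Autonomous unpublished manuscript}

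\begin{document}
\begin{abstract}
We give a short proof that the 23 families of Fano varieties listed by Fatighenti and Mongardi are of K3 type. Two elementary counting lemmas and one nodal degeneration reduce every family to a K3 surface.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Fano variety carries no holomorphic two-form, but one of its cohomology groups can still look like the second cohomology of a K3 surface. When this happens there is often an irreducible holomorphic symplectic manifold nearby. The cubic fourfold is the classical instance, and the hyperplane section of $\Gr(3,10)$ studied by Debarre and Voisin \cite{DV} is another; see \cite{survey} for a survey. The relevant notion is the following.

\begin{definition}
Let $X$ be a smooth complex projective variety. The group $H^{2m}(X)$ is \emph{of K3 type} if $h^{m+1,m-1}(X)=1$ and $h^{m+i,m-i}(X)=0$ for all $i\geq 2$. A Fano variety is of K3 type if one of its cohomology groups is.
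\end{definition}

The main theorem of Fatighenti and Mongardi \cite[Theorem 1.2]{FM} provides 23 families of such varieties, cut out by general sections of homogeneous bundles on products of Grassmannians. They are recalled in Table \ref{table}. The proof changes from one family to the next. It uses the Cayley trick, homological projective duality, Griffiths rings, Koszul complexes with the Borel--Bott--Weil theorem, and Riemann--Roch computations done by computer.

The closest later work is by Bernardara, Fatighenti and Manivel \cite{BFM}. They relate several of the sporadic families to the Debarre--Voisin twentyfold through correspondences called \emph{jumps} and \emph{projections}, in cohomology and in the Grothendieck ring of varieties. They obtain the Hodge numbers of the twentyfold itself from the cohomology of twisted forms on the Grassmannian, hence again from Borel--Bott--Weil.

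\begin{aim*}
To prove the theorem for the whole list by one method, without Borel--Bott--Weil computations, Riemann--Roch, derived categories or a computer.
\end{aim*}

\subsection{How we group the families}
The definition only involves the numbers $h^{p,q}$ with $p\neq q$ and $p+q$ even. We therefore use the Hodge--Deligne polynomial and discard all its other terms. This invariant is additive and vanishes on almost every auxiliary variety that we meet. Those varieties may be singular or open, so no rational map has to be resolved. What remains is to see how a fibre changes when a linear equation becomes trivial (Lemma \ref{linear}) or when a skew form drops rank (Lemma \ref{skew}).

The families fall into three groups. Twelve are reduced to a K3 surface by the first lemma, which is the Cayley trick. Five more are reduced to a K3 surface with the help of the second lemma, which takes the place of homological projective duality. The last six come from a three-form in ten variables, and the same lemmas reduce them to the twentyfold. The twentyfold needs no separate computation: one formula, Proposition \ref{projection}, gives S3 for $r=1$ and S4 for $r=2$, and for $r=3$ it reduces a nodal twentyfold to a K3 surface.

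Several of the constructions are borrowed. The flag correspondences of Sections \ref{sec:congruences} and \ref{sec:S8} are jumps or variants of them, as sketched in \cite{FM} and developed in \cite{BFM}. Proposition \ref{projection} performs $r$ projections of \cite{BFM} at once. The nodal twentyfold and its K3 surface are due to Debarre and Voisin \cite[Section 3]{DV}, who use them to find the deformation type of their fourfold; as far as we recall, they are also taken up in \cite{BFM}. For isotropic planes, Lemma \ref{skew} is the count familiar from \cite{Bor,BCP}. Our contribution is to work with the truncated invariant throughout, to derive the K3 type of the twentyfold from the nodal one, and to use Lemma \ref{skew} for subspaces of any dimension. The last point also settles the case $k=5$ of S8, which is only outlined in \cite{FM}.

\subsection{Results and structure}
We prove the following.

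\begin{thm}\label{main}
In each of the 23 families of Table \ref{table}, the general member $X$ is a smooth Fano variety of K3 type. Its dimension $n$, index $\iota$ and Picard rank $\rho$ are as shown, and $H^j(X)$ is of K3 type for each $j$ in the last column. In particular $4\leq n\leq 20$ and $1\leq\rho\leq 3$.
\end{thm}

Two points of comparison with \cite{FM} should be made. First, the theorem is printed there with the inequality $\frac{n-1}{2}\leq\iota\leq\frac n2$. The lower bound is false for the listed families, as the table of \cite{FM} itself shows: most have $\iota=\frac{n-2}{2}$. We prove the exact value of each index instead, and Appendix A gives 23 families with $\frac{n-2}{2}\leq\iota\leq\frac n2$. Second, \cite{FM} leaves the codimension in S8 to be determined by the Lefschetz theorem, and we make this range explicit.

\textbf{Section 2} contains the list and the tools. \textbf{Section 3} proves Theorem \ref{main}. No result of \cite{FM}, \cite{BFM} or \cite{DV} is used in the proof.

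\section{The list and the tools}

\textbf{Notation.} We work over $\C$, and $\PP(E)$ is the space of lines in $E$. The tautological and quotient bundles on $\Gr(k,m)$ are $\mR$ and $\mQ$. A subspace written $U_k$ has dimension $k$.

The variety $\SG{c}(k,m)$ parametrises the subspaces isotropic for $c$ general skew forms. We put $\SGr=\SG{1}$, and a bar denotes a hyperplane section. For a general three-form $\sigma$ on $V=\C^m$ we put
\[
T(2,m)=\{U_2 : \sigma(U_2,U_2,V)=0\},\qquad T(k,m)=\{U_k:\sigma|_{U_k}=0\}\quad(k\geq3).
\]
These are zero loci of sections of $\mQ^\vee(1)$ and of $\W^3\mR^\vee$ respectively. We abbreviate $T_k=T(k,10)$, so that $T_3$ is the Debarre--Voisin twentyfold.

We write $Q_k$ for a smooth quadric of dimension $k$, and $\mathrm{G}_2\subset\Gr(2,7)$ for the adjoint fivefold of the group of that name. The spinor variety $\mathbb{S}_k$ is a component of the orthogonal Grassmannian $\OGr(k,2k)$, with its spinor polarisation; as in \cite{FM}, it counts as a Grassmannian. A subscript on $X$ gives the degree or multidegree of a general divisor.

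\begin{table}[ht]
\centering\small
\begin{tabular}{llllll}\toprule
no. & $X$ & $n$ & $\iota$ & $\rho$ & $j$\\ \midrule
B1 & $X_{(2,1,1)}\subset\PP^3\times\PP^1\times\PP^1$ &4&1&3&4\\
B2 & $X_{(2,1)}\subset\Gr(2,4)\times\PP^1$ &4&1&2&4\\
M1 & $X_{(1,1,1)}\subset\PP^3\times\PP^3\times\PP^3$ &8&3&3&8\\
M2 & $X_{(1,1,1)}\subset Q_3\times\PP^2\times\PP^2$ &6&2&3&6\\
M3 & $X_{(1,1)}\subset\Gr(2,5)\times Q_5$ &10&4&2&10\\
M4 & $X_{(1,1)}\subset\SGr(2,5)\times Q_4$ &8&3&2&8\\
M5 & $X_{(1,1)}\subset\SG{2}(2,5)\times Q_3$ &6&2&2&6\\
M6 & $X_{(1,1)}\subset\mathbb{S}_5\times\PP^7$ &16&7&2&16\\
M7 & $X_{(1,1)}\subset\Gr(2,6)\times\PP^5$ &12&5&2&12\\
M8 & $X_{(1,1)}\subset\SGr(2,6)\times\PP^4$ &10&4&2&10\\
M9 & $X_{(1,1)}\subset\SG{2}(2,6)\times\PP^3$ &8&3&2&8\\
M10 & $X_{(1,1)}\subset\SGr(3,6)\times\PP^3$ &8&3&2&8\\
M11 & $X_{(1,1)}\subset\overline{\SGr(3,6)}\times\PP^2$ &6&2&2&6\\
M12 & $X_{(1,1)}\subset\mathrm{G}_2\times\PP^2$ &6&2&2&6\\
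M13 & $X_{(1,1)}\subset\Gr(2,8)\times\PP^3$ &14&1&2&14\\
S1 & $\SG{4}(2,8)$ &8&4&1&8\\
S2 & $X_1\subset\OGr(3,8)$ &8&3&2&8\\
S3 & $X_1\subset\SGr(3,9)$ &14&6&1&14\\
S4 & $X_1\subset\SG{2}(3,8)$ &8&3&1&8\\
S5 & $X_1\subset T(2,9)$ &6&2&1&6\\
S6 & $T_2$ &8&3&1&6, 8, 10\\
S7 & $X_1\subset T_2$ &7&2&1&6, 8\\
S8 & $T_3$ &20&9&1&20\\
   & $T_4$ cut by $c$ hyperplanes, $0\leq c\leq5$ &$20-c$&$7-c$&1&14\\
   & $T_5$ cut by $c$ hyperplanes, $0\leq c\leq3$ &$15-c$&$4-c$&1&8\\
\bottomrule
\end{tabular}
\medskip
\caption{The 23 families, with the labels of \cite{FM}}\label{table}
\end{table}

\subsection{What do we need to compute?}
For a variety $X$, let $[X]\in\Z[u,v]$ be the Hodge--Deligne polynomial of its cohomology with compact support \cite{PS}. It is additive over partitions into locally closed subsets, and multiplicative in Zariski locally trivial fibrations. For $X$ smooth and projective it equals $\sum(-1)^{p+q}h^{p,q}(X)u^pv^q$. Put
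\[
\LL=uv=[\mathbb{A}^1],\qquad \kappa=u^2+v^2.
\]

\begin{definition}
We write $f\equiv g$ if $u^pv^q$ has the same coefficient in $f$ and $g$ whenever $p\neq q$ and $p+q$ is even. A variety $X$ is \emph{negligible} if $[X]\equiv0$.
\end{definition}

Congruences can be added, multiplied by elements of $\Z[\LL]$, and divided by a common factor $\LL$. A K3 surface $S$ has $[S]\equiv\kappa$. If $X$ is smooth and projective and $[X]\equiv\sum a_i\LL^i\kappa$, then $H^{2i+2}(X)$ is of K3 type exactly when $a_i=1$. So we only need congruences of this shape.

Varieties paved by affine spaces, such as rational homogeneous spaces and Schubert varieties, have polynomial in $\Z[\LL]$ and are negligible. Fano threefolds are negligible because $h^{2,0}=0$. A smooth ample divisor of \emph{odd} dimension in a rational homogeneous space is negligible, by the Lefschetz hyperplane theorem and Poincar\'e duality.

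\subsection{Counting tricks}
\subsubsection{Linear equations}

\begin{lemma}\label{linear}
Let $Y\to B$ be the projectivisation of a vector bundle, or the total space of one, with fibres of dimension $r\geq1$. Let $X\subset Y$ be given, locally over $B$, by one equation which is linear, respectively affine-linear, on the fibres. Let $Z\subset B$ be the set of points whose whole fibre lies in $X$. Assume that $B$ is negligible. In the affine case, assume also that the locus $B_0\subset B$ where the linear part of the equation vanishes is negligible. Then
\[
[X]\equiv\LL^r[Z].
\]
\end{lemma}
\begin{proof}
In the projective case $X$ is a $\PP^{r-1}$-bundle over $B\smallsetminus Z$ and a $\PP^r$-bundle over $Z$. Hence $[X]=[\PP^{r-1}][B]+\LL^r[Z]$. In the affine case the fibre is $\mathbb{A}^{r-1}$ over $B\smallsetminus B_0$, empty over $B_0\smallsetminus Z$, and $\mathbb{A}^r$ over $Z$. Hence $[X]=\LL^{r-1}([B]-[B_0])+\LL^r[Z]$.
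\end{proof}

\subsubsection{Skew forms}
Let $0\leq d\leq m$ with $m-d$ even. The skew forms of corank at least $d$ on $\C^m$ have codimension $\binom d2$. Denote by $N(k,m,d)$ the polynomial of the variety of $k$-dimensional subspaces isotropic for one form of corank $d$.

\begin{lemma}\label{skew}
The polynomials $N(k,m,d)$ lie in $\Z[\LL]$. For $k\geq2$ and $d\leq m-2$,
\begin{equation}\label{step}
N(k,m,d+2)-N(k,m,d)=\LL^{m+d-2k+2}\,N(k-2,m-2,d).
\end{equation}
\end{lemma}
\begin{proof}
Write $\C^m=W\oplus\langle e,f\rangle$, and let $\omega$ be a skew form on $W$ with kernel $K$ of dimension $d$. The forms $\omega_t=\omega+t\,e^\vee\wedge f^\vee$ have corank $d+2$ for $t=0$ and $d$ for $t=1$. They agree on a subspace $U$ unless $U$ projects onto $\langle e,f\rangle$. In that case
\[
U=U'\oplus\langle e+a,\,f+b\rangle,
\]
with $U'=U\cap W$ and unique $a,b\in W/U'$. Such a $U$ is isotropic for $\omega_t$ if and only if $U'$ is isotropic, $a$ and $b$ lie in $M=U'^\perp/U'$, and $\omega(a,b)=-t$. Here the orthogonal is taken in $W$.

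If $a$ is not in the radical of $M$, then $b$ ranges over an affine hyperplane for both values of $t$. If $a\in\rad M$, then $b$ is arbitrary for $t=0$, and there is no solution for $t=1$. So the left side of \eqref{step} counts the triples $(U',a,b)$ with $U'$ isotropic, $a\in\rad M$ and $b\in M$.

On the stratum where $\dim(U'\cap K)=s$, the space $M$ has dimension $m-2k+2+s$, and $\rad M=(U'+K)/U'$ has dimension $d-s$. The sum does not depend on $s$, which gives \eqref{step}. The first assertion follows by induction, since for $k\leq1$ or $d=m$ the variety is a Grassmannian.
\end{proof}

We use the lemma in families. Take a vector bundle of rank $m$ on a negligible variety $B$, with a skew form taking values in a line bundle. Let $D_d\subset B$ be the locus of corank at least $d$, and let $J$ be the variety of isotropic $k$-dimensional subspaces of the fibres. Where the corank is constant, the form has a normal form Zariski locally, so $J\to B$ is locally trivial there. Summing over the strata gives
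\begin{equation}\label{family}
[J]\equiv\sum_{d}\LL^{m+d-2k+2}\,N(k-2,m-2,d)\,[D_{d+2}],
\end{equation}
where $0\leq d\leq m-2$ and $m-d$ is even. For $k=2$ the coefficient of $[D_{d+2}]$ is simply $\LL^{m+d-2}$.

\begin{corollary}\label{planes}
Let $\Lambda$ be a general space of skew forms on $\C^m$ of dimension $c\geq1$, and put
\[
J(m,c)=\{(U,[\omega])\in\Gr(2,m)\times\PP(\Lambda):\omega|_U=0\}.
\]
With $D_d\subset\PP(\Lambda)$ as above,
\[
\LL^{c-1}[\SG{c}(2,m)]\equiv[J(m,c)]\equiv\sum_d\LL^{m+d-2}[D_{d+2}].
\]
In particular $\SG{c}(2,m)$ and $J(m,c)$ are negligible if $c\leq2$, or if $c=3$ and $m$ is odd.
\end{corollary}
\begin{proof}
The first congruence is trivial for $c=1$, and is Lemma \ref{linear} over $\Gr(2,m)$ otherwise. The second is \eqref{family} over $\PP(\Lambda)$. In the cases listed, all the $D_{d+2}$ are finite or empty.
\end{proof}

\subsection{Two classical facts}
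The first is Sommese's form of the Lefschetz theorem. We use it only in degree at most two.

\begin{thm}[{\cite{Som}}]\label{sommese}
Let $G$ be a smooth connected projective variety of dimension $g$. Let $E$ be a vector bundle of rank $r$ on $G$, generated by a space of sections $\Gamma$, and let $Z$ be the zero locus of some $s\in\Gamma$. If the fibres of $\PP(E^\vee)\to\PP(\Gamma^\vee)$ have dimension at most $\delta$, then $H^j(G,\Z)\to H^j(Z,\Z)$ is bijective for $j<g-r-\delta$.
\end{thm}

We recall why. The complement of the divisor of $s$ in $\PP(E^\vee)$ is a bundle of affine spaces over $G\smallsetminus Z$. It is also proper over an affine variety, with fibres of dimension at most $\delta$. So it has no homology above degree $g+r-1+\delta$ \cite[Part II, 1.1*]{GM}, and Lefschetz duality concludes.

The second fact is that our invariant does not see a node in even dimension.

\begin{lemma}\label{node}
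Let $X_0$ be an even-dimensional hyperplane section of a smooth projective variety, with one node and no other singularity. Then $[X]\equiv[X_0]$ for every smooth hyperplane section $X$.
\end{lemma}
\begin{proof}
A general pencil through $X_0$ gives a smoothing over a disc, with smooth total space. Let $F$ be the Milnor fibre of the node. The vanishing cycle sequence
\[
\cdots\to H^j(X_0)\to H^j_{\lim}\to\widetilde H^j(F)\to H^{j+1}(X_0)\to\cdots
\]
is an exact sequence of mixed Hodge structures; see \cite{St} or \cite[Chapters 11--12]{PS}. As $F$ is homotopic to a sphere, $\widetilde H^*(F)$ has rank one, and hence has type $(p,p)$ for some $p$. In even dimension the Picard--Lefschetz monodromy has order at most two. So $H^j_{\lim}$ is pure of weight $j$, with the Hodge numbers of $H^j(X)$. Therefore $[X]-[X_0]=\LL^p$.
\end{proof}

\section{Family-by-family analysis}

All bundles below are globally generated. The zero locus of a general section is thus smooth of the expected dimension if it is not empty.

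\subsection{B1, B2, M1, M2, M6--M12 and S2: the Cayley trick}

\begin{proposition}\label{cayley}
Let $B$ be a negligible Fano variety of dimension $r+2$, with $r\geq2$. Let $E$ be an ample, globally generated bundle of rank $r$ with $c_1(E)=-K_B$, and let $\xi$ be the class of $\cO(1)$ on $Y=\PP(E^\vee)$. Then a general $X\in|\xi|$ is a Fano variety of dimension $2r$, index $r-1$ and Picard rank $\rho(B)+1$, and $[X]\equiv\LL^{r-1}\kappa$.
\end{proposition}
\begin{proof}
We have $-K_Y=r\xi$, so $-K_X=(r-1)\xi$. The Lefschetz theorem gives $\Pic X=\Pic B\oplus\Z\xi$. The equation of $X$ is a general section of $E$; let $S$ be its zero locus. By Theorem \ref{sommese} with $\delta=0$, the surface $S$ is nonempty and connected, with $b_1=0$. By adjunction $K_S=0$, so $S$ is a K3 surface. Lemma \ref{linear} gives $[X]\equiv\LL^{r-1}[S]$.
\end{proof}

In the eleven families other than S2, the ambient variety is $B\times\PP^{r-1}$, where $\PP^{r-1}$ is the last factor. The divisor has class $(H,1)$ with $H$ very ample, and in each case $\dim B=r+2$ and $-K_B=rH$. Take $E=\cO(H)^{\oplus r}$. The base $B$ is homogeneous except in M9 and M11. It is negligible by Corollary \ref{planes} in M9, and as an odd-dimensional hyperplane section in M11.

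For S2 we use the fibration of \cite{IMOU}. An isotropic $U_3\subset\C^8$ lies in a unique $U_4\in\mathbb{S}_4$. Thus $\OGr(3,8)=\PP(E^\vee)$ over the sixfold $\mathbb{S}_4$, with $E=\W^3\mR^\vee$ of rank $4$. Here $\xi$ is the Pl\"ucker class, so $E$ is ample and globally generated. The tangent bundle of $\mathbb{S}_4$ is $\W^2\mR^\vee$, and both it and $E$ have first Chern class $3c_1(\mR^\vee)$. So the proposition applies.

This proves Theorem \ref{main} for these twelve families.

\subsection{Numerical invariants of the other families}
We apply adjunction and Theorem \ref{sommese} to the following zero loci in Grassmannians.
\begin{center}
\begin{tabular}{lllll}\toprule
$Z$ & $E$ & $\dim Z$ & $-K_Z$ & $\delta$\\ \midrule
$\SG{r}(3,10-r)$, $r=1,2$ & $(\W^2\mR^\vee)^{\oplus r}$ & $21-6r$ & $\cO(10-3r)$ & $7-r$\\
$T(2,m)$, $m=9,10$ & $\mQ^\vee(1)$ & $m-2$ & $\cO(3)$ & $2$\\
$T_4$ & $\W^3\mR^\vee$ & $20$ & $\cO(7)$ & $6$\\
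$T_5$ & $\W^3\mR^\vee$ & $15$ & $\cO(4)$ & $10$\\ \bottomrule
\end{tabular}
\end{center}
To check the last column, note that the fibre over $[\gamma]\in\PP(\Gamma^\vee)$ consists of the $U$ with $\gamma\in E^\vee_U$. In the first row, $U$ must contain the support of a fixed nonzero bivector. In the second, $\gamma\in\W^2U\wedge V$ is decomposable and $U$ lies in its three-dimensional support. In the last two, $U$ contains the support of a fixed nonzero trivector.

In every row $\dim Z-\delta\geq4$. So $Z$ is a nonempty connected Fano variety with $\Pic Z=H^2(Z,\Z)=\Z\,\cO(1)$.

The eleven remaining families are obtained from these varieties, Grassmannians and quadrics by taking products and ample divisors, always in dimension at least three. The Lefschetz theorem and adjunction now give the values of $n$, $\iota$ and $\rho$ in Table \ref{table}. For instance $-K_X$ is $\cO(4,4)$, $\cO(3,3)$, $\cO(2,2)$, $\cO(7,3)$ for M3, M4, M5, M13 respectively. It remains to prove the K3 property.

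\subsection{M13 and S1: a Pfaffian quartic}

\begin{proposition}
We have $[X]\equiv\LL^6\kappa$ for M13 and $[X]\equiv\LL^3\kappa$ for S1.
\end{proposition}
\begin{proof}
The two varieties are $J(8,4)$ and $\SG{4}(2,8)$. In $\PP(\Lambda)=\PP^3$ the locus $D_4$ is empty, since its expected codimension is $6$. The locus $D_2$ is then a smooth Pfaffian quartic, hence a K3 surface. Apply Corollary \ref{planes}.
\end{proof}

\subsection{M3, M4 and M5: a K3 surface of genus 6}

\begin{proposition}
Let $0\leq c\leq2$ and $X=X_{(1,1)}\subset\SG{c}(2,5)\times Q_{5-c}$. Then $[X]\equiv\LL^{4-c}\kappa$.
\end{proposition}
\begin{proof}
The variety $X$ is given by general spaces $\Lambda$ and $M$ of skew forms on $\C^5$, of dimensions $c$ and $7-c$, and by a general quadric $Q\subset\PP(M)$:
\[
X=\{(U,[\mu])\in\Gr(2,5)\times Q:\ \Lambda|_U=0,\ \mu|_U=0\}.
\]
Let $C\subset\PP(\Lambda\oplus M)=\PP^6$ be the cone over $Q$ with its vertex $\PP(\Lambda)$ removed. It is a vector bundle of rank $c$ over $Q$, hence negligible. We count
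\[
J=\{(U,[\eta])\in\Gr(2,5)\times C:\ \eta|_U=0\}
\]
in two ways.

Over $(U,[\mu])\in\Gr(2,5)\times Q$, the equation $(\mu+\lambda)|_U=0$ is affine-linear in $\lambda\in\Lambda$. Its linear part vanishes on $\SG{c}(2,5)\times Q$, which is negligible by Corollary \ref{planes}. The whole equation vanishes exactly on $X$. Lemma \ref{linear} gives $[J]\equiv\LL^c[X]$; for $c=0$ we simply have $J=X$.

Over $C$, formula \eqref{family} gives $[J]\equiv\LL^4[S]$, where $S\subset C$ is the locus of forms of rank two. The forms of rank two in $\PP^6$ make up a smooth threefold linear section $F$ of the dual $\Gr(2,5)$. It has $-K_F=\cO(2)$ and misses $\PP(\Lambda)$. So $S=F\cap C$ is a general member of a base-point-free subsystem of $|-K_F|$, and is a K3 surface.
\end{proof}

\subsection{S3, S4 and the twentyfold: a K3 surface of genus 12}
Let $1\leq r\leq3$, and write $V=\C^{10}=A\oplus W$ with $A=\langle e_1,\dots,e_r\rangle$. A general three-form subject to $\sigma(A,A,V)=0$ is
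\begin{equation}\label{shape}
\sigma=\tau+\sum_{i=1}^r e_i^\vee\wedge\omega_i,
\end{equation}
where $\tau$ is a general three-form and the $\omega_i$ are general two-forms on $W$. Let $X_\sigma\subset\Gr(3,V)$ be the hyperplane section defined by $\sigma$. Let $I_r=\SG{r}(3,10-r)\subset\Gr(3,W)$ be defined by the $\omega_i$, and let $Z_r\subset I_r$ be the hyperplane section defined by $\tau$.

Then $Z_1$ is S3 and $Z_2$ is S4. The variety $I_3$ is Mukai's model of a Fano threefold of genus 12 \cite{Muk}. It has $-K=\cO(1)$, so $Z_3$ is a K3 surface.

\begin{proposition}\label{projection}
For $r=1,2,3$ we have $[X_\sigma]\equiv\LL^{3r}[Z_r]$.
\end{proposition}
\begin{proof}
We first check that $I_r$ is negligible. For $r=1$ this is Lemma \ref{skew}, and $I_3$ is a Fano threefold. For $r=2$ we use the torus action of \cite{Ben}. A general pencil can be written $\omega_1=\sum x_i\wedge y_i$, $\omega_2=\sum a_i\,x_i\wedge y_i$, with $1\leq i\leq4$. Let $\C^*$ act with weight $i$ on $x_i$ and $-i$ on $y_i$. It preserves the smooth projective variety $I_2$ and fixes only coordinate subspaces. So $I_2$ is paved by affine spaces \cite{BB}.

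Now partition $X_\sigma$ according to $\dim(U\cap A)$, and let $U'$ be the projection of $U$ to $W$.
\begin{itemize}
\item If $\dim(U\cap A)\geq2$, then $\sigma|_U=0$ automatically. This part is empty or a Schubert variety, hence negligible.
\item If $U\cap A=\langle a\rangle$ is a line, then $U/\langle a\rangle$ is the graph of a map $U'\to A/\langle a\rangle$. The equation is $\sigma(a,U',U')=0$ and does not involve this map. This part is a vector bundle over $J(10-r,r)$, hence negligible by Corollary \ref{planes}.
\item If $U\cap A=0$, then $U$ is the graph of a map $(\varphi_1,\dots,\varphi_r):U'\to A$. The equation is $\tau|_{U'}+\sum\varphi_i\wedge\omega_i|_{U'}=0$, which is affine-linear on a vector bundle of rank $3r$ over $\Gr(3,W)$. Its linear part vanishes exactly on $I_r$, and the whole equation exactly on $Z_r$. By Lemma \ref{linear} this part contributes $\LL^{3r}[Z_r]$.\qedhere
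\end{itemize}
\end{proof}

\begin{lemma}\label{onenode}
For $r=3$, the only singular point of $X_\sigma$ is $A$, and it is a node.
\end{lemma}
\begin{proof}
In the chart $U=\langle e_1+x,e_2+y,e_3+z\rangle$, with $x,y,z\in W$, the equation of $X_\sigma$ is $q+\tau(x,y,z)=0$, where
\[
q=\omega_1(y,z)+\omega_2(z,x)+\omega_3(x,y).
\]
Viewing the $\omega_i$ as maps $W\to W^\vee$, the kernel of the quadratic form $q$ is given by
\begin{equation}\label{kernel}
\omega_1y=\omega_2x,\qquad\omega_2z=\omega_3y,\qquad\omega_3x=\omega_1z.
\end{equation}
Nondegeneracy of $q$ is an open condition, and it is preserved by direct sums of the data $(W,\omega_1,\omega_2,\omega_3)$. Since $7=3+4$, examples in dimensions $3$ and $4$ suffice. On $\C^3$, take the components of the cross product. Then
\[
q=x_1y_2+y_2z_3+z_3x_1-x_2y_1-y_3z_2-z_1x_3,
\]
which is nondegenerate. On the complexified quaternions, take left multiplication by $\mathbf i,\mathbf j,\mathbf k$; these maps are skew for the norm form. The outer equations in \eqref{kernel} give $y=-\mathbf kx$ and $z=\mathbf jx$. The middle one becomes $-x=x$, so the kernel is zero. Hence $A$ is a node.

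By Bertini, any other singular point $U$ lies in the base locus of the linear system \eqref{shape}, so $\dim(U\cap A)=2$. After changing the basis of $A$ we have $U=\langle e_1,e_2,a+w\rangle$, with $a\in A$ and $0\neq w\in W$. Being singular means that $\sigma(U,U,V)=0$, which forces $\omega_1w=\omega_2w=0$. But then $(0,0,w)$ solves \eqref{kernel}, a contradiction.
\end{proof}

\begin{corollary}\label{twentyfold}
We have $[T_3]\equiv\LL^9\kappa$. Moreover $[X]\equiv\LL^6\kappa$ for S3 and $[X]\equiv\LL^3\kappa$ for S4.
\end{corollary}
\begin{proof}
Take $r=3$. Lemmas \ref{node} and \ref{onenode} and Proposition \ref{projection} give
\[
[T_3]\equiv[X_\sigma]\equiv\LL^9[Z_3]\equiv\LL^9\kappa.
\]
For $r\leq2$, every three-form has the shape \eqref{shape} in some basis. This is clear for $r=1$. For $r=2$, choose any $e_1\neq0$, and take $e_2$ in the kernel of the skew form $\sigma(e_1,\cdot,\cdot)$ on the odd-dimensional space $V/\langle e_1\rangle$. So for $r\leq2$ the general $X_\sigma$ is smooth, and $\LL^{3r}[Z_r]\equiv[T_3]\equiv\LL^9\kappa$.
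\end{proof}

\subsection{S5, S6 and S7: congruences of lines}\label{sec:congruences}
From now on $\sigma$ is a general three-form on $V=\C^{10}$.

\begin{proposition}
We have $[T_2]\equiv(\LL^2+\LL^3+\LL^4)\kappa$ for S6, and $[X]\equiv\LL^2\kappa$ for S5. For S7, the groups $H^6$ and $H^8$ are of K3 type.
\end{proposition}
\begin{proof}
The flags $U_2\subset U_3$ with $\sigma|_{U_3}=0$ form a $\PP^2$-bundle over $T_3$. Over $U_2\in\Gr(2,V)$ they are cut out in $\PP(V/U_2)=\PP^7$ by one linear equation, which is trivial exactly on $T_2$. By Lemma \ref{linear},
\[
\LL^7[T_2]\equiv[\PP^2][T_3]\equiv[\PP^2]\,\LL^9\kappa.
\]
This settles S6. The sevenfold S7 has the same $H^6$ as $T_2$ by the Lefschetz theorem, and its $H^8$ is dual to its $H^6$.

For S5, write $\sigma=\tau+e_1^\vee\wedge\omega_1$ as in \eqref{shape}, with $\dim W=9$. Then $X=T_2\cap\Gr(2,W)$ is defined by $\tau(U_2,U_2,W)=0$ and $\omega_1|_{U_2}=0$, so it is a general member of S5. Count the same flags as before, now with $U_2\subset W$. A point $U_3\in T_3$ determines $U_2=U_3\cap W$, unless $U_3\subset W$, in which case $U_2$ moves in a $\PP^2$. Hence
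\[
\LL^7[X]\equiv[T_3]+(\LL+\LL^2)[T(3,9)]\equiv\LL^9\kappa.
\]
Indeed the hyperplane section $T(3,9)\subset\Gr(3,9)$ has odd dimension $17$, and so is negligible.
\end{proof}

\subsection{S8: isotropic subspaces of dimension four and five}\label{sec:S8}

\begin{proposition}
We have $[T_4]\equiv\LL^6[\PP^6]\kappa$ and
\[
[T_5]\equiv\LL^3\bigl([\Gr(2,7)]-[\PP^2](\LL^4+\LL^6+\LL^8)\bigr)\kappa.
\]
In particular $H^{14}(T_4)$ and $H^8(T_5)$ are of K3 type.
\end{proposition}
\begin{proof}
The flags $U_3\subset U_4$ with $\sigma|_{U_3}=0$ form a $\PP^6$-bundle over $T_3$. Lemma \ref{linear} over $\Gr(4,V)$ gives $[\PP^6][T_3]\equiv\LL^3[T_4]$, which is the first formula.

For $T_5$ we use two families of skew forms. For $U_1=\langle x\rangle\in\PP(V)$, take the form $\sigma(x,\cdot,\cdot)$ on the nine-dimensional space $V/U_1$. Let $P\subset\PP(V)$ be the locus of corank at least $3$, known as the Peskine variety. These forms are the values of a general section of a globally generated bundle. Corank at least $5$ has codimension $10$, so it does not occur on $\PP^9$.

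For $U_5\in\Gr(5,V)$, take the form $(\alpha,\beta)\mapsto\alpha\wedge\beta\wedge\sigma|_{U_5}$ on $U_5^\vee$. Its isotropic planes are the annihilators of the $U_3\subset U_5$ on which $\sigma$ vanishes. Its corank is $1$, $3$ or $5$ according as $\sigma|_{U_5}$ has normal form
\[
x_1\wedge(x_2\wedge x_3+x_4\wedge x_5),\qquad x_1\wedge x_2\wedge x_3,\qquad\text{or}\qquad0.
\]
In these three cases, the lines $U_1\subset U_5$ with $\sigma(U_1,U_5,U_5)=0$ form the empty set, a $\PP^1$ and a $\PP^4$. Let $D\subset\Gr(5,V)$ be the locus of corank at least $3$. The locus of corank $5$ is $T_5$.

We count three varieties of flags, each through its two projections, using \eqref{family}. The flags $U_1\subset U_3$ with $\sigma|_{U_3}=0$ give
\[
[\PP^2][T_3]\equiv\LL^8[P].
\]
The flags $U_3\subset U_5$ with $\sigma|_{U_3}=0$ give
\[
[\Gr(2,7)][T_3]\equiv\LL^4\bigl([D]+\LL^2[T_5]\bigr).
\]
The flags $U_1\subset U_5$ with $\sigma(U_1,U_5,U_5)=0$, that is with $U_5/U_1$ isotropic, give
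\[
\LL^4N(2,7,1)[P]\equiv[\PP^1]\bigl([D]-[T_5]\bigr)+[\PP^4][T_5]=[\PP^1]\bigl([D]+\LL^2[T_5]\bigr)+\LL^4[T_5].
\]
Substitute the first two relations in the third, and use $[T_3]\equiv\LL^9\kappa$. We get
\[
[T_5]\equiv\LL\bigl([\PP^2]\,N(2,7,1)-[\PP^1][\Gr(2,7)]\bigr)\kappa.
\]
Finally $N(2,7,1)=[\Gr(2,7)]-\LL^6-\LL^8-\LL^{10}$ by \eqref{step}, which gives the second formula. The lowest terms of the two formulas are $\LL^6\kappa$ and $\LL^3\kappa$.
\end{proof}

As a check, the coefficient of $\LL^3\kappa$ in the second formula expands to
\[
1+\LL+2\LL^2+2\LL^3+2\LL^4+2\LL^5+\LL^6+\LL^7,
\]
which has the symmetry required by Poincar\'e duality on a fifteenfold.

By the Lefschetz theorem, a linear section of $T_4$ of codimension $c\leq5$ has the same $H^{14}$ as $T_4$. Likewise a linear section of $T_5$ of codimension $c\leq3$ has the same $H^8$ as $T_5$. Together with Corollary \ref{twentyfold} this settles S8, and the proof of Theorem \ref{main} is complete.\qed

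\medskip
The only other Fano linear section of $T_4$ or $T_5$ is that of $T_4$ with $c=6$. There the same argument shows that $H^{14}$ contains a Hodge substructure of K3 type, and we claim no more.

\section*{Appendix A: the range of the index}

The inequality $\frac{n-2}{2}\leq\iota\leq\frac n2$ holds for B1, B2, M1--M12, S1--S6 and the member $T_3$ of S8. This makes 21 families. It fails for M13, S7 and the other members of S8.

Proposition \ref{cayley} supplies two more families that satisfy it:
\[
X_{(2,1)}\subset\PP^5\times\PP^2,\qquad X_{(1,1)}\subset\SG{4}(2,6)\times\PP^1.
\]
They have $(n,\iota,\rho)=(6,2,2)$ and $(4,1,2)$. The second is K3-25 in \cite{BFMT}. Its base $\SG{4}(2,6)$ is negligible by Corollary \ref{planes}, because $D_2$ is a smooth cubic surface and $D_4$ is empty. Hence there are 23 families of Fano varieties of K3 type, of the required form, with
\[
4\leq n\leq20,\qquad1\leq\rho\leq3,\qquad\tfrac{n-2}{2}\leq\iota\leq\tfrac n2.
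\]

No family is counted twice, here or in Table \ref{table}. For $\rho\neq2$ the triple $(n,\iota,\rho)$ separates all families except S4 and S6, and these differ in $h^{4,2}$. For $\rho=2$ the two extremal contractions of $X$ are the projections to the two factors, or to the two spinor sixfolds in the case of S2. The pair of targets is different for each family.

\end{document}
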